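# Factoring threefold flips and divisorial contractions to curves without classifying contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hacon proved that terminal threefold flips and divisorial contractions to curves factor into inverses of $w$-morphisms, flops, blow-downs to lci curves and divisorial contractions to points. Their proof rests on the classifications of extremal neighbourhoods and of divisorial contractions to points. We give a short proof that uses neither classification, nor the general elephant theorem for contractions, nor depth. It follows anti-pluricanonical sections whose degree is less than the index.

## 1. Introduction

We work over $\mathbb C$ with the usual conventions of the terminal minimal model program (MMP). Threefolds are $\mathbb Q$-factorial and terminal, except for the bases of small contractions. Contractions are projective and birational, of relative Picard number one. ($\mathbb Q$-factoriality is implicit in [CH] and explicit in its sequel [C].) Fibres may be reducible.

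A *$w$-morphism* is a divisorial contraction to a point of index $r>1$ with discrepancy $1/r$. A *blow-down to an lci curve* is the blow-up morphism of a local complete intersection curve contained in the smooth locus of a threefold.

**Theorem 1.1** (Chen–Hacon [CH, Theorem 1.1]). *Let $g\colon X\to W$ be a flipping contraction with flip $X^+$, or a divisorial contraction to a curve, in which case put $X^+=W$. Then $X\dashrightarrow X^+$ is a finite composition of maps, each of which is the inverse of a $w$-morphism, a flop, a blow-down to an lci curve, or a divisorial contraction to a point.*

We call such a $g$ a *thin contraction*. We write $r(g)$ for the largest index of a point of $\operatorname{Exc}(g)$.

### Previous work

Chen and Hacon extract a divisor by a $w$-morphism $Y\to X$, play the two-ray game on $Y$ over $W$, and repeat. There are two difficulties.

1. To start the game, they need $-K_Y$ to be nef over $W$. They check this using the classification of extremal neighbourhoods and the general elephant theorem [M88, KM92], together with Hayakawa's explicit weights [H1, H2].
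2. To show that the repetition stops, they introduce the depth. They bound its change under divisorial contractions to points case by case, using Kawakita's classification [Kk]. They also give a shorter argument for this step, conditional on the general elephant conjecture for reducible fibres.

The later refinements by J. A. Chen [C] and H.-K. Chen [HC1, HC2] take the Chen–Hacon diagram and depth inequalities as input. I know of no other proof of Theorem 1.1.

### What is new

We replace both case analyses by the following statements, where $r=r(g)\geq2$.

* On each contracted curve, some $\mathcal O_X(-mK_X)$ with $0<m<r$ has nonnegative degree modulo torsion (Lemma 3.1).
* Locally over $W$, the sections of these sheaves define a klt boundary (Proposition 4.1).

Sections of degree less than $r$ remain regular under a $w$-morphism over a point of index at least $r$. The first statement therefore starts the game. The second confines the extracted divisors to a finite set.

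The proof also shows that one may use *any* $w$-morphism over *any* point of maximal index on $\operatorname{Exc}(g)$, and that the procedure stops for all such choices. The depth inequalities of [CH] are neither used nor reproved.

The two-ray game in Section 5 is that of [CH]. Counting divisors by means of an anticanonical boundary is modelled on their conditional argument. The method of Section 3, which applies vanishing to a contracted curve and its conormal sheaf, comes from Mori [M88], as does the bound of two non-Gorenstein points reproved there.

## 2. Standard inputs

Put $L^m=\mathcal O_X(-mK_X)$. For a prime divisor $E$ over $X$, let $a(E)$ be its discrepancy. For a local section $\sigma$ of $L^m$, let $v_E(\sigma)$ be the coefficient of $E$ in the pull-back of $\operatorname{div}\sigma$. As a rational anti-pluricanonical form, $\sigma$ has order
$$v_E(\sigma)-m\,a(E)\in\mathbb Z \tag{2.1}$$
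along $E$.

We use the relative threefold MMP, flops and monotonicity of discrepancies, as in [KM]. The existence of flips needs no classification [BCHM]. We also use the following facts.

**(A) Terminal points** ([M85], [R, (3.2), (6.1), (6.4)]). Let $p\in X$ have index $r\ge1$. The index-one cover $X^\sharp=\operatorname{Spec}\bigoplus_{m\in\mathbb Z/r}L^m$ is graded by *weight* $m$. Analytically it is a hypersurface $\{\varphi=0\}\subset\mathbb C^4$, where
$$\operatorname{wt}(x,y,z,u;\varphi)=(\beta,-\beta,1,\gamma;\gamma).$$
Here $\beta$ is prime to $r$, and either $\gamma=0$ or $(r,\gamma)=(4,2)$. The normalization $\operatorname{wt}z=1$ holds because a homogeneous generator of $\omega_{X^\sharp}$ has weight $1$.

The germ $(X,p)$ has an anticanonical divisor with at worst a Du Val singularity. By inversion of adjunction [KM, 5.50], there is therefore a local section $\sigma_0$ of $L^1$ with $v_E(\sigma_0)<a(E)+1$ for any given $E$ centred at $p$.

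**(B) Existence of $w$-morphisms** ([Ka], [H1], [H2]). There is a $w$-morphism over every point of index greater than one. We use only its existence.

**(C) The Gorenstein case** ([Cu]). A thin contraction with $r(g)=1$ is a blow-down to an lci curve.

**(D) Finiteness** ([KM, 2.36]). A klt pair has only finitely many exceptional divisors of discrepancy at most $0$.

**(E) Vanishing.** Let $g$ be a thin contraction, restricted over an affine open subset of $W$. For an effective $\mathbb Q$-divisor $\Delta$, let $\mathcal J^m(\Delta)\subset L^m$ be the multiplier subsheaf. Its local sections are those $\sigma$ with
$$v_E(\sigma)>v_E(\Delta)-a(E)-1\quad\text{for all }E.$$
It equals $L^m$ where $(X,\Delta)$ is klt. If $M=-(m+1)K_X-\Delta$ is $g$-nef, then
$$H^1(X,\mathcal J^m(\Delta))=0.$$
Indeed, $\mathcal J^m(\Delta)=\pi_*\mathcal O_V(K_V+\lceil\pi^*M\rceil)$ for a log resolution $\pi\colon V\to X$, so Kawamata–Viehweg vanishing applies.

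In particular, $H^1(L^m)=0$ for $m\ge-1$. Since the fibres of $g$ have dimension at most one, vanishing of $H^1$ passes to quotient sheaves.

The following observation is used in both halves of the proof.

**Lemma 2.1.** *Let $Y\to X$ be a $w$-morphism over a point of index $r$, and let $0<m<r$. Then every local section of $\mathcal O_X(-mK_X)$ is regular as a section of $\mathcal O_Y(-mK_Y)$.*

*Proof.* By (2.1), its order along the exceptional divisor is an integer that is at least $-m/r>-1$. ∎

## 3. Degrees on a contracted curve

Let $g\colon X\to W$ be thin, and let $C$ be an irreducible curve contracted by $g$. We may take $W$ affine. By (E), $H^1(\mathcal O_C)=0$, so $C\cong\mathbb P^1$. Put
$$L_m=(L^m\otimes\mathcal O_C)/\text{torsion},\qquad \mathcal I_m=\ker(L^m\to L_m),\qquad d_m=\deg L_m,$$
and let $\delta=-K_X\cdot C>0$.

**Lemma 3.1.** *Suppose that $r\ge2$ and every point of $C$ has index at most $r$. Then $d_m\ge0$ for some $0<m<r$.*

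We first fix local notation, working in analytic local rings. Let $p\in C$ have index $r_p$. The reduced preimage of $C$ in $X^\sharp$ has local ring
$$A=\bigoplus_{m\in\mathbb Z/r_p}A_m,\qquad A_m=(L_m)_p,$$
with maximal ideal $\mathfrak m$. Each $A_m$ is free of rank one over the discrete valuation ring $A_0=\mathcal O_{C,p}$. Nonzero homogeneous elements of $A$ are not zero divisors.

Let $t$ be a uniformizer of $A_0$. Define the *order* of a homogeneous element $\xi$ to be $\operatorname{ord}_t(\xi^{r_p})/r_p$. An element of $A_m$ generates $A_m$ exactly when it is not divisible by $t$. This holds in particular if its order is less than $1$.

Let $e_p(m)$ be the order of a generator of $A_m$. It is zero if $r_p\mid m$ and positive otherwise. Moreover,
$$e_p(m)+e_p(m')-e_p(m+m')\in\mathbb Z_{\ge0}.$$
The map $L_m^{\otimes N}\to L^{mN}|_C$, for sufficiently divisible $N$, gives
$$d_m=m\delta-\sum_p e_p(m)\le m\delta. \tag{3.1}$$
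Hence
$$-d_m-d_{-m}=\sum_p\bigl(e_p(m)+e_p(-m)\bigr), \tag{3.2}$$
where each summand with $r_p\nmid m$ is a positive integer.

*Proof of Lemma 3.1.* If all points of $C$ are Gorenstein, then $d_1=\delta>0$. Otherwise we may assume that $r$ is the largest index on $C$, attained at a point $P$.

Suppose the lemma fails. By (E), $d_m\ge-1$ for $m\ge-1$. By (3.1), $d_m\le-1$ for $m<0$. Thus
$$d_m=-1\qquad\text{for } m=-1\text{ and for }0<m<r. \tag{3.3}$$

**Step 1. There are exactly two non-Gorenstein points.**

By (3.2) with $m=1$, there are at most two. The equality $d_{r-1}=d_{-1}$ says that
$$\sum_p\bigl(e_p(r-1)-e_p(-1)\bigr)=r\delta>0.$$
The point $P$ contributes zero. So there is a second point $Q$, of index $s\le r$, with
$$e_Q(r-1)>e_Q(-1)>0. \tag{3.4}$$
Thus $s$ divides neither $r$ nor $r-1$, which gives $s\ge3$ and $r\ge s+2\ge5$. By (3.1)–(3.3),
$$e_P(1)+e_P(-1)=1,\qquad e_P(m)+e_Q(m)=1+m\delta\quad(0<m<r). \tag{3.5}$$

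**Step 2. A single integer $n$ serves as the weight $\beta$ at both points.**

For $0<m<s$, (3.5) and subadditivity give
$$e_Q(m)+e_Q(s-m)\le 2+s\delta-e_P(s)=1.$$
So $0<e_Q(m)<1$. As $e_Q$ is additive modulo $\mathbb Z$, it maps $\mathbb Z/s$ bijectively onto $\{0,\frac1s,\dots,\frac{s-1}s\}$.

Choose $n\in\{2,\dots,s+1\}$ with $e_Q(n)=1-\frac1s$. Then $n$ is prime to $s$ and $1<n<r$. By (3.4), $e_Q(-1)$ is not the largest value of $e_Q$, so $s\nmid n+1$.

At $Q$, a generator of $A_{-n}$ has order $1/s$, so it is not in $\mathfrak m^2$. Hence one of the coordinates in (A) has weight $-n$. This weight is a unit different from $1$ modulo $s$, so the coordinate is $x$ or $y$. We may take $\beta=n$ at $Q$.

At $P$, (3.5) gives
$$e_P(m)\ge\tfrac1s+m\delta\quad(0<m<r),\qquad\text{with equality for }m=n. \tag{3.6}$$
If $0<i,j<r$ and $i+j\equiv n\pmod r$, then $i+j\ge n$, and so $e_P(i)+e_P(j)>e_P(n)$. Therefore $A_n$ is generated by a coordinate that is not in $\mathfrak m^2$. Since $1<n<r$ and $r\ge5$, this coordinate is $x$ or $y$. Call it $x$, so that $\beta=n$ at $P$ too.

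**Step 3. An inequality from the conormal sequence.**

Away from $P$ and $Q$, tensor the conormal sequence of $C\subset X$ with $L^m$. At $P$ and $Q$, take the weight $m$ part of the conormal sequence of the reduced preimage of $C$ in $X^\sharp$. The covers are étale away from these points, so the pieces glue to an exact sequence
$$\mathcal I_m\longrightarrow\mathcal E_m\longrightarrow\mathcal F_m\longrightarrow0.$$
Here $\mathcal E_m$ and $\mathcal F_m$ are coherent sheaves on $C$. Locally they are the weight $m$ parts of $\Omega^1_{X^\sharp}\otimes A$ and $\Omega^1_A$.

Let $\ell_m$ be the length of the torsion of $\mathcal F_m$. Suppose that $m=-1$, or that $0<m<r$ and $s\nmid m$. We claim that
$$d_{m-n}+d_{m+n}+d_{m-1}+3\ \ge\ \ell_m. \tag{3.7}$$
We have $H^0(L_m)=0$ by (3.3), and $H^1(L^m)=0$. So $H^1$ vanishes for $\mathcal I_m$ and for its image in $\mathcal E_m$. Therefore $\chi(\mathcal E_m)\ge\chi(\mathcal F_m)$. We compute both sides.

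At every point of $C$, (A) gives a free resolution
$$0\to A_{m-\gamma}\,d\varphi\to A_{m-n}\,dx\oplus A_{m+n}\,dy\oplus A_{m-1}\,dz\oplus A_{m-\gamma}\,du\to\mathcal E_m\to0,$$
with trivial grading at Gorenstein points. The first map is injective because $X$ is smooth at the generic point of $C$.

Take determinants. The two factors $A_{m-\gamma}$ cancel, and the residue $(dx\wedge dy\wedge dz\wedge du)/d\varphi$ generates $\omega_{X^\sharp}$. So the natural identification at the generic point of $C$ extends to an isomorphism
$$\det\mathcal E_m\cong L_{m-n}\otimes L_{m+n}\otimes L_{m-1}.$$
Since $\mathcal E_m$ has rank $3$, the left side of (3.7) is $\chi(\mathcal E_m)$.

At $P$ and $Q$, the sheaf $\mathcal F_m$ is generated by the forms $\xi\,d\eta$ of weight $m$, with $\xi,\eta$ homogeneous and $0\ne\eta\in\mathfrak m$. Modulo torsion, such a form equals $\xi\eta\cdot d\eta/\eta$. Here $d\eta/\eta$ is a form on $C$ with a simple pole, whose residue is the order of $\eta$.

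Neither index divides $m$, so we may take $\xi=1$ and let $\eta$ be a generator of $A_m$. Hence
$$\mathcal F_m/\text{torsion}\cong L_m\otimes\Omega^1_C(P+Q)\cong\mathcal O_{\mathbb P^1}(-1).$$
Thus $\chi(\mathcal F_m)=\ell_m$, which proves (3.7).

Apply (3.7) with $m=-1$. Each of $d_{-1-n}$, $d_{n-1}$ and $d_{-2}$ is at most $-1$, so $d_{-2}=-1$. As $r,s\ge3$, (3.2) with $m=2$ now gives
$$e_P(2)+e_P(-2)=1. \tag{3.8}$$

**Step 4. The ring $A$ at $P$.**

After adding to $z$ a general element of weight $1$, we may assume that $z$ generates $A_1$. Since $x\notin\mathfrak m^2$ and $x,z$ have different weights, $z$ does not divide $x$ in $A$.

Each $A_m$ is generated by a monomial in the coordinates. So by (3.5) there is a monomial $T$ of weight $0$ and order $1$ that involves $z$. Any such $T$ has the following properties.

* It does not involve $u$, whose order is at least $1$.
* It does not involve $y$. Otherwise $T/y$ would be a generator of $A_n$ divisible by $z$.
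* It is not a unit times a power of $z$ or of $x$. The exponent would be a multiple of $r$, so the order would exceed $r/s>1$ by (3.6).

Hence $T=x^iz^j$ with $i,j\ge1$. Now $T$ is a uniformizer of $A_0$, and $T/x$ generates $A_{-n}$. So $u,y\in zA$ and $\mathfrak m=(x,z)$. The third property shows that $\mathfrak m\ne(x)$. Therefore $x,z$ form a basis of $\mathfrak m/\mathfrak m^2$, and neither divides the other.

It follows that $z^2$ generates $A_2$, because $T\mid z^2$ would imply $x\mid z$. By (3.8), we may then choose $T$ with $j\ge2$, so that $xz^2\mid T$. This has two consequences.

First, the order of $xz$ lies strictly between $0$ and $1$. So $xz$ generates $A_{n+1}$, and $n+1<r$.

Second, $x^2z$ generates $A_{2n+1}$, because $T\mid x^2z$ would imply $z\mid x$. By (3.1) and (3.6),
$$d_{2n+1}\le(2n+1)\delta-2e_P(n)-e_P(1)<0.$$

**Step 5. The contradiction.**

We may apply (3.7) with $m=n+1$. Since $d_1=d_n=-1$ and $d_{2n+1}\le-1$, the sheaf $\mathcal F_{n+1}$ is torsion free. By the description in Step 3, it is generated at $P$ by $d(xz)$. So
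$$x\,dz=c\,d(xz)\quad\text{in }\Omega^1_A,\qquad\text{for some }c\in A_0.$$
Differentiating gives $dx\wedge dz=dc\wedge d(xz)\in\mathfrak m\,\Omega^2_A$. But $dx\wedge dz$ is nonzero in $\Omega^2_A/\mathfrak m\Omega^2_A=\bigwedge^2(\mathfrak m/\mathfrak m^2)$. ∎

## 4. A klt boundary from sections of low degree

**Proposition 4.1.** *Let $g\colon X\to W$ be thin with $r=r(g)\ge2$. Let $U\subset W$ be affine and open, and put $X_U=g^{-1}(U)$. Then there are $N>0$ and a nonzero $\tau\in H^0(X_U,L^N)$ such that:*

1. *$\tau$ is a polynomial in sections of the sheaves $L^m$ on $X_U$ with $0<m<r$;*
2. *the pair $(X_U,\frac1N\operatorname{div}\tau)$ is klt.*

*Proof.* Write $X$ for $X_U$. Choose finitely many sections $\sigma_i$, of degrees $m_i$, that generate the $\mathcal O(U)$-modules $H^0(L^m)$ for $0<m<r$. Take $N\ge3$ divisible by all $m_i$ and such that $NK_X$ is Cartier. Let $\Lambda$ be the linear system spanned by the $\sigma_i^{N/m_i}$, and let $Z$ be its base locus.

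Away from the fibres through non-Gorenstein points, $g$ is an isomorphism or, by (C), the blow-up of an lci curve. So $L^1$ is generated by global sections there. Hence $Z$ is a finite union of points and contracted curves. Every section of degree $0<m<r$ vanishes along the curves in $Z$.

Fix a log resolution of $(X,\Lambda)$. Take $\tau\in\Lambda$ general and put $B=\frac1N\operatorname{div}\tau$. By Bertini's theorem, the resolution is also a log resolution of $(X,B)$, and $(X,2B)$ is klt outside $Z$. Moreover, each exceptional divisor $E$ on the resolution satisfies
$$v_E(B)=\min_i \frac{v_E(\sigma_i)}{m_i}\le v_E(\sigma)\qquad\text{for all }\sigma\in H^0(L^1). \tag{4.1}$$

**Step 1. For $0<c<2$, the pair $(X,cB)$ is klt outside a finite set.**

Suppose not. Let $c<2$ be the smallest log canonical threshold of $B$ at the generic point of a curve in $Z$, attained on the curve $C$.

We use the usual tie-breaking. Choose an effective Cartier divisor $H$ that contains $C$ and no other curve of $Z$. For small $\varepsilon>0$, choose $\eta>0$ so that
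$$\Delta=(c-\varepsilon)B+\eta H$$
is log canonical but not klt at the generic point of $C$. Since $H\supset C$, we have $\eta\to0$ as $\varepsilon\to0$. So for small $\varepsilon$, the pair $(X,\Delta)$ is klt outside $C$ and a finite set, and $-2K_X-\Delta$ is $g$-ample.

At the generic point of $C$, the multiplier ideal of $\Delta$ is the ideal of $C$. Hence $\mathcal J^m(\Delta)\subset\mathcal I_m$, and the quotient has finite support. By (E), $H^1(\mathcal I_m)=0$ for all $m\ge1$, so
$$H^0(X,L^m)\longrightarrow H^0(C,L_m)$$
is surjective. Lemma 3.1 now gives a section of degree $0<m<r$ that does not vanish along $C$. This contradicts $C\subset Z$.

**Step 2. The pair $(X,B)$ is klt.**

Otherwise some exceptional divisor $E$ on the resolution has $v_E(B)\ge a(E)+1$. By Step 1, its centre is a point $p$. By (A), there is a local section $\sigma_0$ of $L^1$ at $p$ with
$$v_E(\sigma_0)<a(E)+1\le v_E(B).$$
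So we can choose $0<c<2$ with $c\,v_E(B)-a(E)-1>v_E(\sigma_0)$.

By Step 1, $L^1/\mathcal J^1(cB)$ has finite support. By (E), $H^1(\mathcal J^1(cB))=0$. Hence there is a global section $\sigma$ of $L^1$ with $\sigma-\sigma_0\in\mathcal J^1(cB)_p$. Then $v_E(\sigma-\sigma_0)>v_E(\sigma_0)$, and so
$$v_E(\sigma)=v_E(\sigma_0)<v_E(B).$$
This contradicts (4.1). ∎

## 5. Proof of the theorem

**Proposition 5.1.** *Let $g\colon X\to W$ be thin with $r(g)\ge2$. Let $f\colon Y\to X$ be any $w$-morphism over a point $P\in\operatorname{Exc}(g)$ of index $r(g)$. Then $X\dashrightarrow X^+$ factors over $W$ as*
$$X\xleftarrow{\ f\ }Y\dashrightarrow Y'\xrightarrow{\ f'\ }X'\longrightarrow X^+.$$
*Here $Y\dashrightarrow Y'$ consists of at most one flop followed by finitely many flips, and $f'$ is a divisorial contraction. The last map is an isomorphism or a divisorial contraction to a point.*

*Proof.* Let $F$ be the exceptional divisor of $f$. Let $C$ be a curve contracted by $g$, with strict transform $C_Y\cong C$. By Lemma 3.1, choose $0<m<r(g)$ with $d_m\ge0$. Lemma 2.1 gives a nonzero map
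$$L_m\longrightarrow(\mathcal O_Y(-mK_Y)\otimes\mathcal O_{C_Y})/\text{torsion}.$$
As in (3.1), the target has degree at most $-mK_Y\cdot C_Y$. Hence $-K_Y\cdot C_Y\ge0$.

The divisor $-K_Y$ is positive on curves in $F$, and on $C_Y$ if $P\notin C$. So $-K_Y$ is nef over $W$, and it is trivial on only finitely many contracted curves.

The cone $\overline{NE}(Y/W)$ has two extremal rays. Let $R$ be the one not contracted by $f$. If $K_Y\cdot R=0$, then the base point free theorem for $-K_Y$ contracts $R$. This contraction is small, so we flop it and then run the MMP over $W$. If $K_Y\cdot R<0$, we run the MMP over $W$ starting with $R$.

The resulting minimal model maps crepantly to the canonical model over $W$, which is $X^+$. Since $X^+$ is terminal and $\mathbb Q$-factorial, this map is an isomorphism. In particular, the MMP contracts $F$. Let $f'\colon Y'\to X'$ be its first divisorial contraction, so that $\rho(X'/W)=1$.

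If $f'$ does not contract $F$, then $g$ is divisorial and $X'\to W=X^+$ contracts $F$ to the point $g(P)$. This is the required form.

Suppose that $f'$ contracts $F$ but $X'\ne X^+$. Then $K_{X'}$ is not nef over $W$, so $-K_{X'}$ is ample over $W$. Since $X$ and $X'$ are isomorphic in codimension one, $X'=X$. Similarly, $Y$ and $Y'$ are isomorphic in codimension one and have ample anticanonical divisors over $X$. So $Y\dashrightarrow Y'$ is an isomorphism and $f'=f$.

This is impossible. If a flip occurred, some discrepancy strictly increased. A single flop is not an isomorphism. If there was no flip or flop, then $f'$ contracts $R$ while $f$ does not. Hence $X'=X^+$. ∎

The only steps in this factorization that Theorem 1.1 does not allow are the flips, and possibly $f'$ when it contracts a divisor to a curve. Call the corresponding thin contractions *successors* of $g$. The source of every successor is isomorphic to $Y$ in codimension one over $W$.

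**Proposition 5.2.** *There is no infinite sequence of thin contractions $g_i\colon X_i\to W_i$ in which each $g_{i+1}$ is a successor of $g_i$.*

*Proof.* Suppose there is one. After dropping finitely many terms, we may assume that
$$2\le r:=r(g_0)\le r(g_i)\qquad\text{for all }i.$$
Let $F_i$ be the divisor extracted by the $w$-morphism $Y_i\to X_i$. All these varieties lie over $W_0$, and no divisor is contracted in passing from $X_i$ to $X_{i+1}$. So the $F_i$ are distinct exceptional divisors over $X_0$.

Some affine open set $U\subset W_0$ contains the images of infinitely many $F_i$. Restrict everything over $U$, and take $\tau$ and $N$ from Proposition 4.1 for $g_0$. Put $B=\frac1N\operatorname{div}\tau$.

A section of degree $0<m<r$ that is regular on $X_i$ is regular on $Y_i$ by Lemma 2.1, since $r\le r(g_i)$. It is then regular on $X_{i+1}$, which is isomorphic to $Y_i$ in codimension one. As $\tau$ is a polynomial in such sections, it is regular on every $Y_i$. By (2.1),
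$$a(F_i,X_0,B)=a(F_i,X_0)-\tfrac1N v_{F_i}(\tau)\le0$$
for infinitely many $i$. Since $(X_0,B)$ is klt, this contradicts (D). ∎

*Proof of Theorem 1.1.* Suppose the theorem fails for $g$. By (C), $r(g)\ge2$. By Proposition 5.1, the theorem then fails for some successor of $g$. Repeating this gives an infinite sequence of successors, contrary to Proposition 5.2. ∎
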